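# Continuum many orthogonal projections in a corona algebra with no uncountable commuting lift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaccaro proved that the corona of a primitive, non-unital, σ-unital C\*-algebra contains $\aleph_1$ orthogonal positive elements, no uncountably many of which have commuting lifts. We prove in ZFC that one can always take $2^{\aleph_0}$ orthogonal *projections*, and we weaken the σ-unitality assumption, answering a question of Vaccaro. For positive elements and σ-unital algebras, we show that such a family exists if and only if the corona is noncommutative. The obstruction applies to every nonseparable subalgebra of the algebra generated by the family. For positive elements it extends, with optimal constants, to all polynomial relations in two variables.

## 1. Introduction

For a C\*-algebra $A$, let $\pi:M(A)\to Q(A)=M(A)/A$ be the quotient map. Write $\mathfrak c=2^{\aleph_0}$.

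### Previous results

Countably many orthogonal positive elements of $Q(A)$ always have orthogonal positive lifts [L, Lemma 10.1.12]. Uncountable families behave differently. Following Anderson [An], who assumed the Continuum Hypothesis, and Farah–Wofsey [FW], Bice and Koszmider [BK] constructed $\aleph_1$ orthogonal projections in the Calkin algebra with no uncountable commuting lift. See [F, Proposition 7.3] for the same result in $M_2(\ell_\infty/c_0)$. The best general result I know is the following.

**Theorem (Vaccaro [V]).** *If $A$ is primitive, non-unital and σ-unital, then $Q(A)$ contains $\aleph_1$ orthogonal positive elements, no uncountably many of which have commuting lifts. If $A$ also has real rank zero, they can be chosen to be projections.*

Vaccaro asked whether σ-unitality can be weakened. He singled out $K(H)$ for nonseparable $H$, and algebras with a projection $p\in M(A)$ such that $pAp$ is primitive, non-unital and σ-unital.

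These ZFC constructions are Luzin-type recursions of length $\omega_1$. At cardinality $\mathfrak c$, Guzmán, Hrušák and Koszmider [GHK] studied the closely related Akemann–Doner algebras. They obtained in ZFC one of density $\mathfrak c$ with no commutative subalgebra *of density $\mathfrak c$*. They also showed that the existence of one of density $\mathfrak c$ with no *nonseparable* commutative subalgebra is independent of ZFC. For masas of the Calkin algebra that have no commutative lift as a whole, see [K] and its references.

### New results

**Definition.** A family $(b_x)_{x\in2^{\mathbb N}}$ of pairwise orthogonal positive norm-one elements of $Q(A)$ is *twisted* if the following hold, where $C=C^*(b_x:x\in 2^{\mathbb N})$.

* **(T1)** For every choice of lifts $c_x\in\pi^{-1}(b_x)$ and every $\varepsilon>0$, the set $2^{\mathbb N}$ is a countable union of sets on each of which $\|[c_x,c_y]\|>\frac12-\varepsilon$ for all $x\ne y$.
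* **(T2)** For every commutative subalgebra $B\subseteq M(A)$, the set $\pi(B)\cap C$ is separable.

Either condition implies that no uncountable subfamily has commuting lifts. By (T2) and the countable lifting result above, *a C\*-subalgebra of $C$ has a commutative lift if and only if it is separable*.

**Theorem A.** *Suppose that*

$(*)$ *some prime hereditary C\*-subalgebra $A_0\subseteq A$ contains a sequence converging strictly in $M(A)$ to an element outside $A$.*

*Then $Q(A)$ contains a twisted family of projections. In particular, this holds for every primitive, non-unital, σ-unital $A$.*

Thus $\aleph_1$ becomes $\mathfrak c$, which to my knowledge is new even for the Calkin algebra. The real rank assumption disappears, and $A$ may be projectionless.

Condition $(*)$ also covers both of Vaccaro's non-σ-unital cases. Indeed, a countable approximate unit $(e_n)$ of $pAp$ converges strictly to $p\notin A$, because
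$$\|(p-e_n)a\|^2=\|(p-e_n)paa^*p(p-e_n)\|\to0\qquad(a\in A).$$
For $K(H)$, take $p$ of countably infinite rank.

Call a multiplier *sequential* if it is the strict limit of a sequence in $A$. If $A$ is σ-unital, every multiplier is sequential.

**Theorem B.** *Suppose that two sequential multipliers of $A$ do not commute modulo $A$. Then $Q(A)$ contains a twisted family. It can be chosen to consist of projections if every nonzero hereditary subalgebra of $A$ contains a nonzero projection, for instance if $A$ has real rank zero.*

*For σ-unital $A$, the following are equivalent:*

1. *$Q(A)$ is noncommutative;*
2. *$Q(A)$ contains a twisted family;*
3. *some commuting subset of $Q(A)$ has no commuting lift.*

Let $\deg B\in\{0,1,2,\dots,\infty\}$ be the supremum of the dimensions of the irreducible representations of $B$. Polynomials below are noncommutative and have no constant term. For a polynomial $P$ in two variables, let $\|P\|_d$ be the supremum of $\|P(v^0,v^1)\|$ over positive contractions $v^0,v^1\in M_n$ and finite $n\le d$.

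**Theorem C.** *Suppose either that $A$ is σ-unital and $d=\deg Q(A)\ge2$, or that $A$ satisfies $(*)$ and $d=\infty$. Then $Q(A)$ contains a twisted family with the following further properties.*

* **(a)** *For every choice of lifts $c_x$, every $P$ and every $\varepsilon>0$, the set $2^{\mathbb N}$ is a countable union of sets on each of which $\|P(c_x,c_y)\|>\|P\|_d-\varepsilon$ for all $x\neq y$.*
* **(b)** *If $B\subseteq M(A)$ is a C\*-subalgebra and $\pi(B)\cap C$ is nonseparable, then $\deg B\ge d$.*

So under Vaccaro's hypotheses, no uncountable subfamily of this family lifts even into a subhomogeneous algebra. Section 6 shows that the cardinal $\mathfrak c$ and the constants are optimal.

**Corollary D.** *In ZFC there is a C\*-subalgebra of $\ell_\infty(M_2)$ of density $\mathfrak c$ all of whose commutative subalgebras are separable. It contains $c_0(M_2)$, with quotient $c_0(\mathfrak c)$.*

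This is $\pi^{-1}(C)$ for the projections given by Theorem B with $A=c_0(M_2)$. It shows that the independence result of [GHK] depends on the special form of Akemann–Doner algebras.

### Method

We replace transfinite recursion by a construction on the binary tree: two branches fail to commute at the node where they split. This is an operator version of the perfect Luzin gap (see Todorčević [T]). Testing commutators on finite-dimensional subspaces comes from [FW, BK, V]. To obtain projections when $A$ has none, we build a scaling element along each branch and use the Blackadar–Cuntz construction of an isometry from a scaling element [BC].

## 2. Escaping sequences

Nondegenerate representations of $A$ are extended to $M(A)$. They take bounded strictly convergent sequences to strongly convergent ones. For $a\ge0$ put $\operatorname{her}(a)=\overline{aAa}$. Let $\chi_\eta$ be $0$ on $[0,\eta]$, $1$ on $[2\eta,\infty)$, and linear in between.

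We use the following standard facts; see [Bl, M, P].

**(F1)** Put $S_1(X)=X$. For $n\ge2$, let $S_n$ be the standard alternating multilinear polynomial in $2n-2$ variables, so that $S_2$ is the commutator. By the Amitsur–Levitzki theorem and Kadison transitivity, $\deg B\ge n$ if and only if $S_n$ does not vanish identically on $B$. Hence degree does not increase on passing to subalgebras or quotients, and $\deg M(B)=\deg B$.

**(F2)** A noncommutative C\*-algebra contains an element $c\neq0$ with $c^2=0$. Then $\operatorname{her}(c^*c)$ and $\operatorname{her}(cc^*)$ are orthogonal.

**(F3)** If $c\in A$ and $0\le h\in\operatorname{her}(c^*c)$, there is $w\in A$ with $w^*w=h$ and $ww^*\in\operatorname{her}(cc^*)$. Take $w=vh^{1/2}$, where $c=v|c|$ in $A^{**}$.

**(F4)** Let $G\subseteq A$ be a C\*-subalgebra and let $1\le n\le\deg G$ be finite. There are a nondegenerate representation $\rho$ of $A$ on a space $H$ and an isometry $V:\mathbb C^n\to H$ such that, for every positive contraction $t\in M_n$, some positive contraction $z\in G$ satisfies
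$$\rho(z)V=Vt.$$
To see this, extend an irreducible representation of $G$ of dimension at least $n$ to a representation of $A$ on a larger space. Kadison transitivity gives a self-adjoint $z$, which we truncate to $[0,1]$ by functional calculus.

We call $(\rho,V)$ an *$n$-test for $G$*. Taking $t=1$ shows that $\rho(a)V=0$ whenever $a\in M(A)$ and $aG=0$.

**(F5)** Let $D$ be a σ-unital ideal of $E$. Given finitely many elements of $E$ and a countable approximate unit of $D$, suitable rational convex combinations of its terms form an approximate unit $(e_n)$ that asymptotically commutes with those elements. Starting from a suitable approximate unit, we may also arrange $e_{n+1}e_n=e_n$.

For a positive contraction $u\in A$, define the hereditary subalgebra
$$A(u)=\{a\in A:ua=au=a\}.$$

A sequence $(u_k)$ of pairwise orthogonal positive contractions in $A$ is *escaping* if $\sum_ku_k$ converges strictly. For $a\in A$ and finite sets $F$, we then have
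$$\Big\|\sum_{k\in F}u_ka\Big\|^2\le\Big\|a^*\sum_{k\in F}u_k\,a\Big\|\longrightarrow0\quad\text{as }\min F\to\infty. \tag{1}$$
If $(\rho_k,V_k)$ is a test for $A(u_k)$, then $\rho_k(u_k)V_k=V_k$. Therefore
$$\|\rho_k(a)V_k\|\le\|au_k\|\longrightarrow0\qquad(a\in A). \tag{2}$$

Say that $A$ has *property $H(d)$* if it has an escaping sequence with $\liminf_k\deg A(u_k)\ge d$.

**Lemma 2.1.** *Let $(u_k)$ be escaping. Let $w_n\in A$ be contractions with $w_n=u_{k_n}w_n=w_nu_{l_n}$, where $n\mapsto k_n$ and $n\mapsto l_n$ are injective. Then $\sum_nw_n$ converges strictly to a contraction $w$, and $w^*w=\sum_nw_n^*w_n$.*

*Proof.* For $n\ne m$ we have $w_n^*w_m=w_nw_m^*=0$. So every finite sum $w_F=\sum_{n\in F}w_n$ is a contraction. Moreover,
$$w_F=\Big(\sum_{n\in F}u_{k_n}\Big)w_F=w_F\Big(\sum_{n\in F}u_{l_n}\Big).$$
By (1), the series is strictly Cauchy. The last assertion follows because multiplication is strictly continuous on bounded sets. ∎

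**Lemma 2.2.** *Let $A$ be σ-unital and $d=\deg Q(A)$. Then $A$ has property $H(d)$, and some C\*-subalgebra of $M(A)$ of degree $d$ maps onto $Q(A)$.*

*Proof.* Fix a strictly positive contraction $e\in A$. For $0<\tau<\frac12$, put
$$N_\tau=\{b\in M(A):b(e-\tau)_+=(e-\tau)_+b=0\},\qquad I_\tau=N_\tau\cap A.$$
If $f$ is continuous, $f(0)=1$ and $f=0$ on $[\tau,1]$, then $\pi(f(e))=1$ and $f(e)M(A)f(e)\subseteq N_\tau$. Hence $\pi(N_\tau)=Q(A)$.

The ideal $I_\tau$ is essential in $N_\tau$. Indeed, if $b\in N_\tau$ and $bI_\tau=0$, then $b(b^*eb)=0$. This gives $(b^*eb)^2=0$, and so $b=0$. By (F1), $\deg N_\tau=\deg I_\tau$. Thus $d_0:=\min_\tau\deg I_\tau$ satisfies $d_0\ge d$. It suffices to prove $H(d_0)$ and $d\ge d_0$, and we may assume $d_0\ge1$.

Given $\tau$ and a finite $n$ with $1\le n\le d_0$, choose $b_1,\dots,b_r\in I_\tau$ with $S_n(b_1,\dots,b_r)\ne0$. For small $\eta<\tau$, the same holds for the elements $b_i'=\chi_\eta(e)b_i\chi_\eta(e)$. Choose a continuous $f:[0,1]\to[0,1]$ equal to $1$ on $[\eta,\tau]$ and supported in $(\eta/2,2\tau)$. The function $(1-f)\chi_\eta$ vanishes on $[0,\tau]$, so its value at $e$ annihilates $I_\tau$. Hence $b_i'\in A(f(e))$, and $\deg A(f(e))\ge n$.

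Repeat this with $n=\min(k,d_0)$ and $\tau_{k+1}<\eta_k/4$, for $k\geq 1$. The resulting elements $u_k=f_k(e)$ are orthogonal, and $\sum_ku_ke$ converges in norm. Since $eA$ is dense in $A$, the sequence $(u_k)$ is escaping. This proves $H(d_0)$.

Finally, fix a finite $n$ with $1\le n\le d_0$. By multilinearity there are positive contractions $t_1,\dots,t_r\in M_n$ with $S_n(t_1,\dots,t_r)\ne0$. For $k\ge n$, choose an $n$-test $(\rho_k,V_k)$ for $A(u_k)$ and positive contractions $z_{k,i}\in A(u_k)$ with $\rho_k(z_{k,i})V_k=V_kt_i$. Put $a_i=\sum_kz_{k,i}$. Then
$$\rho_k(S_n(a_1,\dots,a_r))V_k=V_kS_n(t_1,\dots,t_r)\qquad(k\ge n).$$
By (2), $S_n(a_1,\dots,a_r)\notin A$. So $d\ge n$. ∎

The next lemma does not assume σ-unitality.

**Lemma 2.3.** *Let $A_0\subseteq A$ be a C\*-subalgebra. Suppose that $h_1,\dots,h_r\in M(A)$ are strict limits of sequences in $A_0$ and that $S_n(h_1,\dots,h_r)\notin A$. Then $A$ has an escaping sequence $(u_k)$, contained in $A_0$, with $\deg A(u_k)\ge n$ for all $k$.*

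*Proof.* By multilinearity, we may assume that the $h_i$ are self-adjoint contractions. Put $z=S_n(h_1,\dots,h_r)$ and $\delta=\|\pi(z)\|>0$.

Let $D\subseteq A_0$ be the separable C\*-algebra generated by the approximating sequences. It is an ideal of $C^*(D,h_1,\dots,h_r)$. By (F5), choose an approximate unit $(e_m)$ of $D$ with $e_{m+1}e_m=e_m$ and $\|[e_m,h_i]\|\to0$.

For $a\in A$, the elements $h_ia$ and $za$ lie in $\overline{\operatorname{span}}\,DA$. On this space, left multiplication by $e_m$ converges pointwise to the identity. For fixed $l$, it follows that $(e_m-e_l)^{2r}za\to(1-e_l)^{2r}za$. Hence
$$\liminf_m\|(e_m-e_l)^{2r}z\|\ge\|(1-e_l)^{2r}z\|\ge\delta.$$
Also, with $f=e_m-e_l$,
$$\|S_n(fh_1f,\dots,fh_rf)-f^{2r}z\|\to0\quad\text{as }l\to\infty,$$
uniformly in $m>l$. We can therefore choose $l_1<m_1<l_2<m_2<\cdots$ such that the orthogonal positive contractions $f_k=e_{m_k}-e_{l_k}$ satisfy
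$$\|S_n(f_kh_1f_k,\dots,f_kh_rf_k)\|>\delta/2,\qquad\|f_kh_i^2f_k-h_if_k^2h_i\|<2^{-k}. \tag{3}$$

If $F$ is finite and $l<l_{\min F}$, then $\|\sum_{k\in F}f_k^2h_ia\|\le\|(1-e_l)h_ia\|$. Thus $\sum_kh_if_k^2h_i$ converges strictly. By (3), so does $\sum_kg_k$, where
$$g_k=\sum_if_kh_i^2f_k\in D.$$

Put $c_{k,i}=f_kh_if_k$. Since $c_{k,i}^2\le g_k$, we have $\|(1-\chi_\eta(g_k))c_{k,i}\|\le\sqrt{2\eta}$. By (3), there is one $\eta>0$ such that, for all $k$, the elements $c'_{k,i}=\chi_\eta(g_k)c_{k,i}\chi_\eta(g_k)$ satisfy $S_n(c'_{k,1},\dots,c'_{k,r})\ne0$.

Set $u_k=\min(1,g_k/\eta)$. These are orthogonal positive contractions in $A_0$, and $c'_{k,i}\in A(u_k)$. Since $u_k\le g_k/\eta$, the inequality in (1) shows that $(u_k)$ is escaping. ∎

**Lemma 2.4.** *If $(*)$ holds, then $A$ has property $H(\infty)$, witnessed by a sequence in $A_0$.*

*Proof.* Lemma 2.3 with $n=1$ gives an escaping sequence $(u_k)$ in $A_0$ with all $A(u_k)\ne0$. Summing consecutive blocks of lengths $1,2,3,\dots$ gives another escaping sequence.

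If $u$ is the sum of a block of length $m$, then $A(u)$ contains orthogonal nonzero positive elements $z_1,\dots,z_m$. Since $A_0$ is prime, some product $z_1a_1z_2\cdots a_{m-1}z_m$ with $a_i\in A_0$ is nonzero. Take an irreducible representation $\rho$ of $A$ that does not annihilate this product. The hereditary subalgebra $A(u)$ acts irreducibly on its essential subspace [M, Theorem 5.5.2]. That subspace has dimension at least $m$, because the $\rho(z_i)$ are nonzero and orthogonal. ∎

## 3. The tree argument

Let $T$ be the set of nonempty finite binary sequences. For $x\in2^{\mathbb N}$, write $x|n=(x(0),\dots,x(n-1))$. Put
$$p_0=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad p_1=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix}.$$
These projections are exchanged by a unitary, and $\|[p_0,p_1]\|=\frac12$.

A *tree system* consists of self-adjoint multipliers $a_x$, for $x\in2^{\mathbb N}$, together with the following data for each $s\in T$:

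* a nondegenerate representation $\rho_s$ of $A$ on a space $H_s$;
* an isometry $V_s:K_s\to H_s$, with $K_s$ finite-dimensional;
* positive contractions $t_s^0,t_s^1$ on $K_s$.

We require:

* **(S1)** The elements $b_x=\pi(a_x)$ are pairwise orthogonal positive contractions.
* **(S2)** For $a\in A$, $\|\rho_s(a)V_s\|\to0$ as $|s|\to\infty$.
* **(S3)** $\rho_s(a_x)V_s=V_st_s^{x(n)}$ if $s=x|n$, and $\rho_s(a_x)V_s=0$ if $s$ is not an initial segment of $x$.

A pair $(v^0,v^1)$ of positive contractions in a matrix algebra is *recurrent* if
$$\liminf_{|s|\to\infty}\|P(g(t_s^i),g(t_s^{1-i}))\|\ge\|P(g(v^0),g(v^1))\|$$
for every polynomial $P$, every $g\in C_0(0,1]$ and $i=0,1$.

The system is *of projection type* if all $b_x$ are projections and $t_s^i=p_i$ for all $s,i$. In that case $(p_0,p_1)$ is recurrent. The system is *$d$-universal* if every pair of positive contractions in $M_n$ is recurrent, for every finite $n\le d$.

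By (S1), the algebra $C=C^*(b_x:x\in2^{\mathbb N})$ is the $c_0$-direct sum of the algebras $C^*(b_x)$. So each element of $C$ has an *$x$-coordinate* of the form $g(b_x)$, with $g\in C_0(0,1]$.

**Lemma 3.1.** *Fix a tree system, a recurrent pair $(v^0,v^1)$, a polynomial $P$ and $\varepsilon>0$. Let $X\subseteq2^{\mathbb N}$. For $x\in X$, let $c_x\in\pi^{-1}(C)$ and $g_x\in C_0(0,1]$ be such that $\pi(c_x)$ has $x$-coordinate $g_x(b_x)$. Then $X$ is a countable union of sets on each of which*
$$\|P(c_x,c_y)\|>\|P(g_x(v^0),g_x(v^1))\|-\varepsilon\qquad(x\ne y).$$

*Proof.* We first show that, for each $x\in X$,
$$\big\|\rho_{x|n}(c_x)V_{x|n}-V_{x|n}\,g_x(t_{x|n}^{x(n)})\big\|\longrightarrow0. \tag{4}$$
Extend functions in $C_0(0,1]$ continuously to $\mathbb R$, with value $0$ at $0$. The element $c_x$ is a norm limit of elements
$$g_x(a_x)+\sum_{y\in F}f_y(a_y)+a,$$
where $F$ is finite, $x\notin F$, $f_y\in C_0(0,1]$ and $a\in A$. The relations in (S3) pass to continuous functions of $a_y$ vanishing at $0$. For large $n$, the node $x|n$ is not an initial segment of any $y\in F$. So (4) follows from (S2) and (S3).

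After splitting $X$ into countably many sets, we may assume that $\|c_x\|,\|g_x\|_\infty\le R$ for a fixed $R$. Telescoping each monomial gives a constant $L=L(P,R)$ such that
$$\|P(c,c')V-VP(t,t')\|\le L\max\{\|cV-Vt\|,\|c'V-Vt'\|\} \tag{5}$$
whenever $V$ is an isometry and $c,c',t,t'$ are operators of norm at most $R$.

Put $\delta=\varepsilon/(3L+2)$, and fix a countable dense subset $\mathcal G$ of the closed $R$-ball of $C_0(0,1]$. For each $x\in X$, choose $g\in\mathcal G$ with $\|g-g_x\|_\infty<\delta$. Then choose $N\ge1$ such that the norm in (4) is less than $\delta$ for $n\ge N$, and
$$\|P(g(t_s^i),g(t_s^{1-i}))\|\ge\|P(g(v^0),g(v^1))\|-\delta\qquad(|s|\ge N,\ i=0,1).$$
Partition $X$ according to the triple $(g,N,x|N)$. There are countably many such triples.

Let $x\ne y$ lie in the same piece. Let $s$ be their longest common initial segment, and put $i=x(|s|)$. Then $|s|\ge N$ and $y(|s|)=1-i$. Hence
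$$\|\rho_s(c_x)V_s-V_sg(t_s^i)\|<2\delta,\qquad\|\rho_s(c_y)V_s-V_sg(t_s^{1-i})\|<2\delta.$$
Using (5) twice, the second time with $V=1$, we obtain
$$\begin{aligned}\|P(c_x,c_y)\|&\ge\|P(g(t_s^i),g(t_s^{1-i}))\|-2L\delta\\&\ge\|P(g(v^0),g(v^1))\|-(2L+1)\delta\\&\ge\|P(g_x(v^0),g_x(v^1))\|-(3L+1)\delta.\end{aligned}$$
Since $(3L+1)\delta<\varepsilon$, this proves the lemma. ∎

**Proposition 3.2.** *If a tree system is of projection type, or is $d$-universal with $d\ge2$, then $(b_x)$ is twisted. In the $d$-universal case it also satisfies (a) and (b) of Theorem C.*

*Proof.* In both cases $(p_0,p_1)$ is recurrent. Thus $\|t_s^i\|\to1$, and (S2) and (S3) give $\|b_x\|=1$.

For (T1), apply Lemma 3.1 with $g_x(t)=t$, the pair $(p_0,p_1)$ and the commutator. For (a), use instead a pair at which $P$ nearly attains $\|P\|_d$.

Now let $B\subseteq M(A)$ be a subalgebra with $\pi(B)\cap C$ nonseparable. Let $X$ be the set of $x$ such that some element of $\pi(B)\cap C$ has nonzero $x$-coordinate. Since $\pi(B)\cap C\subseteq C^*(b_x:x\in X)$, the set $X$ is uncountable. For $x\in X$, choose $c_x\in B\cap\pi^{-1}(C)$ whose image has $x$-coordinate $g_x(b_x)\ne0$.

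*Proof of (T2).* For each $x\in X$ there is a rational $\lambda\in(0,1]$ with $g_x(\lambda)\ne0$. In the projection case we take $\lambda=1$. Passing to an uncountable subset and rescaling the $c_x$, we may assume that $\lambda$ is fixed and $g_x(\lambda)=1$. The pair $(\lambda p_0,\lambda p_1)$ is recurrent, and $g_x(\lambda p_i)=p_i$. Lemma 3.1 gives $x\ne y$ with $\|[c_x,c_y]\|>\frac14$. So $B$ is not commutative.

*Proof of (b).* Here $B$ is a C\*-algebra. Replacing $c_x$ by a positive multiple of $c_x^*c_x$, we may assume that $g_x([0,1])=[0,1]$.

Fix a finite $n$ with $2\le n\le d$. The algebra $M_n$ is generated by the positive contractions $m^0=\operatorname{diag}(1/n,2/n,\dots,1)$ and $m^1$, the projection onto the span of $(1,\dots,1)$. Hence there are polynomials $q_1,\dots,q_r$ in two variables such that $P=S_n(q_1,\dots,q_r)$ satisfies $P(m^0,m^1)\ne0$.

For each $x\in X$, the spectral theorem gives positive contractions $v^0,v^1\in M_n$ with $g_x(v^i)=m^i$. By continuity, $P(g_x(v^0),g_x(v^1))\ne0$ for some pair in a fixed countable dense set of pairs. So there are one pair and one $\varepsilon>0$ such that $\|P(g_x(v^0),g_x(v^1))\|>\varepsilon$ for uncountably many $x$. Lemma 3.1 gives $x\ne y$ with $P(c_x,c_y)\ne0$. Thus $S_n$ does not vanish on $B$, and $\deg B\ge n$. ∎

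## 4. Proofs of Theorems B and C

**Proposition 4.1.** *If $A$ has property $H(d)$ with $d\ge2$, then it has a $d$-universal tree system.*

*Proof.* Choose pairs $(v_j^0,v_j^1)$, $j\ge1$, of positive contractions in $M_{n_j}$, with $n_j\le d$. Arrange that, for each finite $n\le d$, the pairs with $n_j=n$ are dense among all such pairs in $M_n$.

From a sequence witnessing $H(d)$, select distinct terms $u_{s,j}$, for $s\in T$ and $1\le j\le|s|$, with $\deg A(u_{s,j})\ge n_j$. By (F4), choose $n_j$-tests $(\rho_{s,j},V_{s,j})$ and positive contractions $z_{s,j}^i\in A(u_{s,j})$ with
$$\rho_{s,j}(z_{s,j}^i)V_{s,j}=V_{s,j}v_j^i.$$
Put
$$\rho_s=\bigoplus_{j\le|s|}\rho_{s,j},\qquad V_s=\bigoplus_{j\le|s|}V_{s,j},\qquad t_s^i=\bigoplus_{j\le|s|}v_j^i,\qquad a_x=\sum_{n\ge1}\sum_{j\le n}z_{x|n,j}^{x(n)}.$$

By Lemma 2.1, $a_x$ is a positive contraction in $M(A)$. Distinct branches share finitely many nodes, so $a_xa_y\in A$ for $x\ne y$. This gives (S1). Condition (S2) follows from (2), and (S3) follows from the orthogonality of the algebras $A(u_{s,j})$. Finally,
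$$\|P(g(t_s^i),g(t_s^{1-i}))\|=\max_{j\le|s|}\|P(g(v_j^i),g(v_j^{1-i}))\|,$$
so density gives $d$-universality. ∎

**Proposition 4.2.** *Let $(u_s)_{s\in T}$ be an escaping sequence with every $A(u_s)$ noncommutative. Suppose that every nonzero hereditary subalgebra of each $A(u_s)$ contains a nonzero projection. Then $A$ has a tree system of projection type.*

*Proof.* Take $0\ne c\in A(u_s)$ with $c^2=0$, and apply (F3) to a nonzero projection in $\operatorname{her}(c^*c)$. This gives a partial isometry in $A(u_s)$ with orthogonal initial and final projections. It generates a copy of $M_2$. Let $z_s^i$ be the image of $p_i$ in this copy.

In a faithful nondegenerate representation $\rho_s$ of $A$, choose an isometry $V_s$ from $\mathbb C^2$ that intertwines the standard representation of $M_2$ with this copy. Then $\rho_s(u_s)V_s=V_s$. The multipliers $a_x=\sum_{n\ge1}z_{x|n}^{x(n)}$ are projections, and (S1)–(S3) hold as before. ∎

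*Proof of Theorem C.* Lemma 2.2 or Lemma 2.4 gives $H(d)$. Apply Propositions 4.1 and 3.2. ∎

*Proof of Theorem B.* Lemma 2.3 with $n=2$ and $A_0=A$ gives an escaping sequence with all $A(u_k)$ noncommutative. Apply Proposition 4.1, or Proposition 4.2 for projections, and then Proposition 3.2.

For σ-unital $A$, this proves (1)⇒(2), and (2)⇒(3) is clear. If $Q(A)$ is commutative, Lemma 2.2 gives a commutative subalgebra of $M(A)$ mapping onto $Q(A)$. This proves (3)⇒(1). ∎

## 5. Proof of Theorem A

By Proposition 3.2, it suffices to construct a tree system of projection type. By Lemma 2.4, fix an escaping sequence $(u_s)_{s\in T\cup\{\emptyset\}}$ in $A_0$ with every $A(u_s)$ noncommutative. Note that $A(u_s)\subseteq A_0$.

Primeness gives the following fact:

**(P)** If $L,G$ are nonzero hereditary subalgebras of $A_0$, there is $c\ne0$ with $cc^*\in L$ and $c^*c\in G$.

Indeed, take a nonzero product $c=lag$ with $l\in L$, $a\in A_0$ and $g\in G$.

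### Case 1: $A_0$ has a nonzero commutative hereditary subalgebra $L$

Hereditary subalgebras of prime C\*-algebras are prime, so $L=\mathbb Ce$ for a projection $e$. For any nonzero hereditary $G\subseteq A_0$, take $c$ as in (P). Then $cc^*$ is a nonzero multiple of $e$, so $c^*c$ is a nonzero multiple of a projection in $G$. Proposition 4.2 applies.

### Case 2: every nonzero hereditary subalgebra of $A_0$ is noncommutative

**Construction.** We define nonzero hereditary subalgebras $L_s\subseteq A(u_s)$ by recursion on $|s|$, starting with $L_\emptyset=A(u_\emptyset)$. Let $s\in T$ have immediate predecessor $s^-$.

1. By (P), choose $c_s\ne0$ with $c_sc_s^*\in L_{s^-}$ and $c_s^*c_s\in A(u_s)$.
2. By (F2), choose orthogonal nonzero hereditary subalgebras $G_s,G_s'$ of $\operatorname{her}(c_s^*c_s)$.
3. Since $G_s$ is noncommutative, choose a 2-test $(\rho_s,V_s)$ for it, and positive contractions $z_s^0,z_s^1\in G_s$ with $\rho_s(z_s^i)V_s=V_sp_i$.
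4. By functional calculus, choose a positive contraction $r_s\in G_s'$ with $A(r_s)\ne0$. Put $L_s=A(r_s)\subseteq G_s'$.
5. By (F3), choose $w_s^0,w_s^1\in A$ with
$$(w_s^i)^*w_s^i=z_s^i+r_s,\qquad w_s^i(w_s^i)^*\in L_{s^-}.$$

Each $w_s^i$ is a contraction, and $w_s^i=u_{s^-}w_s^i=w_s^iu_s$. By Lemma 2.1 we can define
$$w_x=\sum_{n\ge1}w_{x|n}^{x(n)},\qquad h_x=w_x^*w_x=\sum_{n\ge1}\big(z_{x|n}^{x(n)}+r_{x|n}\big).$$
Put
$$v_x=w_x+(1-h_x)^{1/2},\qquad a_x=1-v_xv_x^*,\qquad b_x=\pi(a_x).$$

**Each $b_x$ is a projection.** For $n\ge1$, the element $h_x$ acts as a unit on $L_{x|n}$. Hence $(1-h_x)w_{x|n}^{x(n)}=0$ for $n\ge2$. It follows that $(1-h_x)^{1/2}w_x\in A$, and so
$$v_x^*v_x=h_x+(1-h_x)+(1-h_x)^{1/2}w_x+w_x^*(1-h_x)^{1/2}\in1+A.$$
Thus $\pi(v_x)$ is an isometry, and $b_x$ is a projection.

**The $b_x$ are orthogonal.** We have $v_x\in1+C^*(w_x)$, so $a_x\in C^*(w_x)$. Let $x\ne y$. After deleting finitely many terms, the series for $w_x$ and $w_y$ involve disjoint sets of the elements $u_s$. Hence $\pi(w_x)$ and $\pi(w_y)$ generate orthogonal C\*-algebras, and $b_xb_y=0$. This proves (S1).

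**Conditions (S2) and (S3).** Condition (S2) follows from (2). For (S3), fix $s\in T$ and $x$. Put $t=p_{x(n)}$ if $s=x|n$, and $t=0$ if $s$ is not an initial segment of $x$. In both cases $t$ is a projection.

The algebra $G_s$ is orthogonal to every $r_{s'}$, to every $L_{s'}$, and to $G_{s'}$ for $s'\ne s$. By (F4),
$$\rho_s(h_x)V_s=V_st,\qquad\rho_s(w_x^*)V_s=0.$$
The first identity implies
$$\rho_s((1-h_x)^{1/2})V_s=V_s(1-t),\qquad\rho_s(w_x)V_s(1-t)=0.$$
Therefore $\rho_s(v_x^*)V_s=V_s(1-t)$ and $\rho_s(v_x)V_s(1-t)=V_s(1-t)$. We conclude that
$$\rho_s(a_x)V_s=V_s-V_s(1-t)=V_st.$$
This is (S3), and Theorem A is proved. ∎

## 6. Optimality and a complement

**The cardinal.** If $A$ is separable, then $|Q(A)|\le\mathfrak c$. For any σ-unital $A$, whatever its density, no commuting family of size greater than $\mathfrak c$ satisfies the analogue of (T1).

To see this, fix lifts $(a_i)_{i\in I}$ of such a family and $\varepsilon>0$. Let $\mathcal E$ be the rational convex hull of a countable approximate unit. By (F5), each pair $\{i,j\}$ admits an $e\in\mathcal E$ making $[e,a_i]$, $[e,a_j]$ and $(1-e)[a_i,a_j]$ so small that
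$$\|[(1-e)a_i(1-e),\,(1-e)a_j(1-e)]\|<\varepsilon.$$
The set $\mathcal E$ is countable. By the Erdős–Rado theorem $\mathfrak c^+\to(\aleph_1)^2_{\aleph_0}$, one $e$ works for all pairs from an uncountable subfamily. That subfamily has lifts whose commutators all have norm less than $\varepsilon$.

**The constants.** Positive contractions lift to positive contractions, and any two positive contractions $a,b$ satisfy $\|[a,b]\|=\|[a-\frac12,b-\frac12]\|\le\frac12$. So the constant in (T1) is optimal.

If $d$ is finite in Theorem C, Lemma 2.2 provides positive contractive lifts in an algebra of degree $d$. These satisfy $\|P(c_x,c_y)\|\le\|P\|_d$, so both (a) and (b) are optimal. If $d=\infty$, the same bound holds for all positive contractions, by strong approximation with finite-dimensional compressions.

**Projections need a hypothesis.** For $A=C_0([0,\infty),M_2)$ we have $Q(A)=C(Z,M_2)$, where $Z=\beta[0,\infty)\setminus[0,\infty)$ is connected. This noncommutative corona does not contain three orthogonal nonzero projections.

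**The word "sequential" cannot be dropped from Theorem B.** Let $H$ be nonseparable, and let $A\subseteq B(H)$ be the ideal of operators with separable range. Then $A$ is primitive, $M(A)=B(H)$, and $Q(A)$ is noncommutative.

Let $(a_\alpha)_{\alpha<\omega_1}$ be positive lifts of orthogonal positive elements of $Q(A)$. Let $E_\alpha$ be the projection onto the smallest closed $a_\alpha$-invariant subspace containing the ranges of $a_\alpha a_\beta$ for all $\beta<\alpha$. This subspace is separable. The operators $(1-E_\alpha)a_\alpha$ are therefore pairwise orthogonal positive lifts. So even Vaccaro's conclusion fails for this primitive algebra.

**Finite families.** Vaccaro also asked whether a commuting self-adjoint family must have commuting self-adjoint lifts when all its smaller subfamilies do. He left the case of odd finite size greater than three open [V, Section 4]. A modification of his sphere example gives a negative answer in the Calkin algebra for every finite size $n\ge2$.

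Let $X\subseteq\mathbb R^n$ be the union of the unit sphere and the circle $\Gamma$ of radius $\frac12$ about the origin in the first two coordinates. Let $\tau:C(X)\to Q(K(\ell_2))$ be the direct sum of a trivial unital injective extension for the sphere and the Toeplitz extension for $\Gamma$. Let $b_1,\dots,b_n$ be the images of the coordinate functions.

Commuting self-adjoint lifts of all the $b_i$ would give a normal lift of every element of $\tau(C(X))$. This is impossible, since that algebra contains a unitary of Fredholm index $-1$. On the other hand, every nonempty proper subfamily has a closed ball as its joint spectrum. The group $\operatorname{Ext}$ vanishes on contractible compact metric spaces [BDF], so every such subfamily has commuting self-adjoint lifts.
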